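# Non-deforming solitonic lattices in photorefractive crystals and their stabilization by incommensurate cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-engineered lattices are analyzed in the full anisotropic model of a biased photorefractive crystal. Rectangular and hexagonal lattices that propagate with no deformation are proved to exist at every spacing and intensity. If the squared aspect ratio of the cell is a quadratic irrational, a chessboard array of any fixed size and small pixel power $\epsilon$ withstands every small perturbation, of size $\eta$, over at least $c/(\epsilon+\eta)$ nonlinear lengths. This stability is shown to fail for certain square arrays and for unbounded arrays.

&nbsp;

An array of narrow beams in a photorefractive (PR) crystal serves as a set of waveguides only while it keeps its shape. Petrović *et al.* [1] found numerically that the shape lasts longer when alternate rows are out of phase. Their square, hexagonal and honeycomb arrays with 40 μm spacing were only slightly deformed after 16 mm.

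Stationary lattices with chessboard phases have been computed in the isotropic model [2]. They have also been computed and observed in the anisotropic medium, along with vortex and triangular patterns [3,4]. In Ref. [3] their stability was tested by propagating noisy inputs for about 23 mm. To our knowledge, the rigorous theory of the anisotropic model [5] is limited to the initial-value problem and to nonexistence results for solitary waves [6]. No conserved Hamiltonian is known, so the usual variational proofs of existence and stability do not apply.

In this communication we prove that the deformation can be removed entirely, at any spacing. We then prove nonlinear stability over a distance that has no upper limit as the packing becomes denser and the noise weaker. For this the shape of the cell must be chosen as well as the phases. The proof uses a normal-form correction to a norm [7]. Nonresonance conditions [8] and irrational periods [9] have been used in this way for the Hamiltonian cubic Schrödinger equation. The new point is that the non-Hamiltonian part of the PR response gains one derivative, which exactly offsets the small divisors.

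The model of Ref. [1], in dimensionless form, is

$$
i\partial_zA+\nabla^2A+VA=0,\qquad V=\partial_x\phi,\qquad \nabla\cdot[(1+I)\nabla\phi]=\partial_xI, \tag{1}
$$

with $I=|A|^2$. The transverse unit is $x_0=(k_0n_0^2\sqrt{r_{33}E_e})^{-1}$ and the longitudinal unit is $2k_0n_0x_0^2$. Here $k_0$ is the vacuum wave number, $n_0$ the refractive index, $r_{33}$ the electro-optic coefficient and $E_e$ the bias field. For the simulations of Ref. [1] the units are 3.53 μm and 0.69 mm. For periodic patterns we take $\phi$ periodic with zero mean, which fixes the applied voltage. We write $\langle\cdot\rangle$ for the spatial average, $(f,g)=\langle\bar fg\rangle$ and $\|f\|^2=(f,f)$. The mean intensity is $I_0$.

For continuous periodic $I\ge0$, the Lax–Milgram lemma gives a unique $\phi$. The field $V\in L^2$ depends smoothly on $I$ and inherits its periods and its mirror symmetries in $x$ and $y$. Multiplying the potential equation by $\phi$ gives $\langle(1+I)|\nabla\phi|^2\rangle=\langle IV\rangle$. For $I\not\equiv0$, this identity and the Cauchy–Schwarz inequality give

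$$
\|V\|^2\le\langle I(V-V^2)\rangle\le\tfrac14\langle I\rangle,\qquad \langle IV^2\rangle<\langle I\rangle. \tag{2}
$$

The total potential $U=x-\phi$ solves $\nabla\cdot[(1+I)\nabla U]=0$. It minimizes $\langle(1+I)|\nabla U|^2\rangle$ among functions with $U-x$ periodic.

We begin with lattices that do not deform. A *chessboard profile* is a real function $u$ with $\|u\|=1$ that is positive in the cell $(0,a)\times(0,b)$, odd across its walls and even across its midlines. The simplest is $\psi=2\sin(\pi x/a)\sin(\pi y/b)$, for which $-\nabla^2\psi=\lambda\psi$ with $\lambda=\pi^2(a^{-2}+b^{-2})$. Consider the fields

$$
A=\sqrt{I_0}\,e^{i\beta z}u,\qquad A=\sqrt{I_0/2}\;e^{i\beta z}(u+i\tilde u), \tag{3}
$$

where $\tilde u(x,y)=u(x+a/2,y+b/2)$. The first is a rectangular lattice. The second consists of two chessboard sublattices in quadrature, and is hexagonal when $b=\sqrt3\,a$.

**Theorem 1.** (i) *For all $a,b,I_0>0$, Eq. (1) has a solution of each form (3) with a smooth chessboard profile. If $d=\max(a,b)<\sqrt8\,\pi$, then at every intensity*

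$$
\|u-(\psi,u)\psi\|\le(8\pi^2/d^2-1)^{-1}.
$$

(ii) *The rectangular lattices attain every $\beta\in(-\lambda,1-\lambda)$ and no $\beta\ge1-\lambda$.*

Part (ii) proves, for every rectangular cell, the existence band found numerically for a square cell in Ref. [3]. Self-trapped chessboard lattices, meaning those with $\beta>0$, therefore exist exactly when $\lambda<1$. For a square cell the critical spacing is $\sqrt2\,\pi x_0\approx15.7$ μm.

*Proof.* Let $X$ be the space of continuous real functions with the symmetries of a chessboard profile. For $w\in X$, form the trial intensity

$$
I=\frac{2I_0w^2}{1+\|w\|^2},
$$

with $w^2$ replaced by $(w^2+\tilde w^2)/2$ for the second lattice. Let $V$ be the field it produces. Let $v=T(I_0,w)$ be the positive normalized Dirichlet ground state of $-\nabla^2-V$ in the cell, extended oddly, and let $-\beta$ be its eigenvalue. The ground state is simple, so $v\in X$, and $v$ and $\beta$ depend smoothly on $(I_0,w)$.

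By (2), $\|V\|^2\le I_0/2$ for every $w$. Since $|\langle Vv^2\rangle|\le C\|V\|\|v\|_{H^1}$, comparison with the trial function $\psi$ bounds $\beta$ and $\|v\|_{H^1}$. The inequalities $\|\nabla^2v\|\le|\beta|+\|V\|\|v\|_\infty$ and $\|v\|_\infty\le C\|v\|_{H^2}^{1/2}$ then bound $v$ in $H^2$. Thus $T$ has precompact range in $X$ for bounded $I_0$, and $T(0,\cdot)\equiv\psi$.

For such a map, Leray–Schauder theory [10] gives total fixed-point index 1 at each $I_0$. It also gives a connected set of fixed points that starts at $(0,\psi)$ and covers all $I_0\ge0$. A fixed point $u$ has $\|u\|=1$ and solves

$$
-\nabla^2u+\beta u=Vu. \tag{4}
$$

It is Hölder continuous, hence smooth by Schauder estimates. For the second lattice $V$ is invariant under the shift $(a/2,b/2)$, so $\tilde u$ solves (4) as well. This proves existence.

For any solution (3), Eq. (2) gives $\|Vu\|<1$. Hence $\beta=\langle Vu^2\rangle-\|\nabla u\|^2<1-\lambda$. By symmetry $\phi=0$ on $x=0$ and $x=a$, so the maximum principle gives $|U-a/2|\le a/2$ in the cell. Since $\langle|\partial_x\psi^2|\rangle=4/a$, integration by parts yields

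$$
\langle V\psi^2\rangle=1+\langle(U-a/2)\,\partial_x\psi^2\rangle\ge-1 .
$$

As $u$ is the ground state, $\beta\ge-\lambda-1$. The next eigenvalue of $-\nabla^2$ with the symmetry of $X$ is $\lambda+8\pi^2/d^2$. Projecting (4) orthogonally to $\psi$ now gives the bound in (i).

These estimates also bound $u$ in $H^2$ uniformly in $I_0$, so $|u|\le Cx^{3/4}$ in the cell. For the rectangular lattice, compare $U$ with the potential that rises linearly by $a$ on $0<x<\ell$ and is constant in the rest of the cell. This gives

$$
\|(1-V)u\|^2\le I_0^{-1}\langle(1+I)|\nabla U|^2\rangle\le \frac{a}{I_0\ell}+C\ell^{1/2}.
$$

With $\ell=I_0^{-2/3}$ the right side vanishes as $I_0\to\infty$. Every limit point then satisfies $-\nabla^2u=(1-\beta)u$, with $\|u\|=1$ and $u\ge0$ in the cell. Therefore $\beta\to1-\lambda$. Since $\beta=-\lambda$ at $I_0=0$, connectedness proves (ii). ∎

The row pattern of Ref. [1] can also be made stationary. Here one must exclude uniform stripes, which solve (1) trivially with $V=0$.

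**Theorem 2.** *Let $q=2\pi/a$ and suppose that*

$$
q^2<\frac{2I_0}{1+I_0},\qquad \frac{4I_0}{1+2I_0}\le\min\Big(4q^2,\;q^2+\frac{8\pi^2}{b^2}\Big). \tag{5}
$$

*Then (1) has a solution $\sqrt{I_0}\,e^{i\beta z}u$ with $\|u\|=1$, where $u$ is positive for $0<y<b$, odd across $y=0$ and $y=b$, and $a$-periodic but not constant in $x$.*

For the 40 μm square cell and the bias of Ref. [1], (5) holds for $0.19\le I_0\le0.42$. The theorem allows the least period along a row to be an integer fraction of $a$.

*Proof.* Use the same map $T$, now on functions that are even and $a$-periodic in $x$, with the same symmetry in $y$ as before. Its total index is again 1. Its only $x$-independent fixed point is $u_0=\sqrt2\sin(\pi y/b)$.

Put $\sigma=1+I_0u_0^2$. At $u_0$, an intensity change $f(y)\cos nqx$ with $n\ge1$ produces the field change $(K_nf)\cos nqx$, where

$$
K_n=\big[\sigma-(nq)^{-2}\partial_y\sigma\partial_y\big]^{-1}.
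$$

For real $f$ we have $(f,K_nf)=\max_g\langle2fg-\sigma g^2-\sigma g'^2/(nq)^2\rangle$. Taking $g$ constant, or dropping the last term, gives

$$
\langle f\rangle^2/\langle\sigma\rangle\le(f,K_nf)\le\langle f^2/\sigma\rangle. \tag{6}
$$

The derivative of $T$ at $u_0$ vanishes on the harmonic $n=0$. On the harmonic $n\ge1$ it equals $2I_0L_n^{-1}u_0K_nu_0$, where $L_n=-\partial_y^2-\pi^2/b^2+n^2q^2$. Its eigenvalues are real. Those above 1 are counted by the negative eigenvalues of $Q_n=L_n-2I_0u_0K_nu_0$, and the eigenvalue 1 corresponds to a kernel of $Q_n$.

By (6), $2I_0u_0K_nu_0<4I_0/(1+2I_0)$. So (5) makes $Q_n$ positive for $n\ge2$, and makes $Q_1$ positive on the orthogonal complement of $u_0$. On the other hand,

$$
(u_0,Q_1u_0)\le q^2-2I_0/(1+I_0)<0 .
$$

Exactly one eigenvalue of the derivative thus exceeds 1, and none equals 1. The stripe has index $-1$, so another fixed point exists. ∎

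We turn to the stability of the rectangular chessboard lattice. Measure transverse lengths in units of $a/\pi$, and set

$$
\alpha=a^2/b^2,\qquad \epsilon=I_0a^2/\pi^2,\qquad t=\pi^2z/a^2,\qquad A=\sqrt{I_0}\,w .
$$

Equation (1) becomes

$$
i\partial_tw+\nabla^2w+\epsilon\,\mathcal V(|w|^2)\,w=0, \tag{7}
$$

where $\mathcal V(f)=\partial_x\varphi$ and $\nabla\cdot[(1+I_0f)\nabla\varphi]=\partial_xf$. Now $\psi=2\sin x\sin\sqrt\alpha\,y$. The parameter $\epsilon$ is proportional to the power of one pixel, and $\epsilon t=I_0z$ counts nonlinear lengths.

We treat two settings. In a *periodic window*, $w$ is any function on a torus of $2N\times2M$ cells. In a *finite crystal*, $N\times M$ pixels fill a sample with totally reflecting faces ($A=0$). The $x$ faces carry the electrodes ($\phi=0$) and the $y$ faces are insulating ($\partial_y\phi=0$). By reflection, this is the periodic window restricted to $w$ odd in $x$ and in $y$. Errors are measured in the $H^2$ norm, which also controls their maximum.

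We assume that $\alpha$ is badly approximable: for some $c_\alpha>0$,

$$
|p+\alpha s|\ge c_\alpha/|s|\quad\text{for all integers }p\text{ and }s\ne0 . \tag{8}
$$

Every quadratic irrational satisfies (8), so the admissible cell shapes are dense.

**Theorem 3.** *Fix $N$, $M$ and an $\alpha$ satisfying (8). Let $I_*$ be arbitrary for the finite crystal, and a sufficiently small constant depending only on $\alpha$ for the periodic window. There are $c,C>0$, depending only on these data, with the following property. Let $u$ be the profile of a stationary rectangular chessboard lattice with $I_0\le I_*$ and $\epsilon\le c$. If $\|w(0)\|=1$ and $\|w(0)-u\|_{H^2}=\eta\le c$, then the solution of (7) exists and satisfies*

$$
\inf_{\theta,\xi}\|w-e^{i\theta}u(\cdot-\xi)\|_{H^2}\le C\eta\qquad\text{for}\quad |z|\le\frac{c}{I_0(\epsilon+\eta)} . \tag{9}
$$

*In the finite crystal one can take $\xi=0$.*

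The condition $\|w(0)\|=1$ means that the input is compared with a lattice of the same total power. At fixed intensity and $\eta\le\epsilon$, the distance in (9) grows as the inverse square of the spacing.

*Proof.* We first record the regularity we need. Suppose $\sigma\ge1/2$ is bounded in $H^2$ and $\nabla\cdot\sigma\nabla\varphi=\nabla\cdot\mathbf f$ with $\mathbf f\in H^2$. Write the equation as $\sigma\nabla^2\varphi=\nabla\cdot\mathbf f-\nabla\sigma\cdot\nabla\varphi$ and use $\nabla\sigma\in L^6$. This bounds $\nabla\varphi$ successively in $L^2$, $W^{1,3/2}$, $W^{1,3}$ and $H^2$ (compare Ref. [6]).

Hence $w\mapsto\mathcal V(|w|^2)$ is smooth on $H^2$, with derivatives bounded on bounded sets uniformly for $I_0\le I_*$. By contraction, solutions of (7) exist as long as their $H^2$ norm stays bounded. They conserve $\|w\|$ because $\mathcal V$ is real.

The profile $u$ is a ground state in the cell, and $\|\mathcal V(u^2)\|\le\|u^2\|\le C\|\nabla u\|$. Comparison with $\psi$ gives $\|\nabla u\|^2\le1+\alpha+C\epsilon\|\nabla u\|^2$. So $u$ is bounded in $H^1$ for small $\epsilon$, and it solves $Hu=0$, where

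$$
H=\Lambda+\epsilon[\nu-\mathcal V(u^2)],\qquad \Lambda=-\nabla^2-1-\alpha,\qquad \nu=O(1).
$$

As before, this equation bounds $u$ in $H^2$, and then $\Lambda u=O(\epsilon)$ in $H^2$. The Dirichlet kernel of $\Lambda$ in one cell is spanned by $\psi$. Therefore $u=\psi+O(\epsilon)$ in $H^4$, and $\nu=\nu_0+O(\epsilon)$ with $\nu_0=\langle\psi^2\mathcal V(\psi^2)\rangle$.

Near the lattice, the implicit function theorem gives a decomposition $w=e^{i\theta}v(\cdot-\xi)$ with

$$
v=\sqrt{1-\|R\|^2}\,u+R,\qquad (u,R)=0,\qquad \mathrm{Re}(\nabla u,R)=0 . \tag{10}
$$

In the finite crystal $\xi=0$ by parity. Put $\dot\theta=-1-\alpha+\epsilon(\nu+\vartheta)$ and $\delta\mathcal V=\mathcal V(|v|^2)-\mathcal V(u^2)$. Then

$$
i\dot v=Hv+\epsilon(\vartheta-\delta\mathcal V)v+i\dot\xi\cdot\nabla v .
$$

Take the real part of the product with $u$ and the imaginary part of the product with $\nabla u$. The left sides vanish by (10). Since $H\nabla u=\epsilon u\nabla\mathcal V(u^2)=O(\epsilon)$, we obtain

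$$
|\vartheta|+|\dot\xi|/\epsilon\le C\|R\|_{H^2}.
$$

Next project orthogonally to $u$, and replace $u$ by $\psi$ in the terms of order $\epsilon$. With $J=1-\nabla^2$ and $r=JR$, the result is

$$
i\dot r=\Lambda r+\epsilon(Br+B'\bar r)+i\dot\xi\cdot\nabla[r+(2+\alpha)\psi]+O\big(\epsilon(\epsilon+\|r\|)\|r\|\big), \tag{11}
$$

where the remainder is measured in $L^2$ and

$$
B'=-J\,\Pi S\Pi\,J^{-1},\qquad B=J[\nu_0-\mathcal V(\psi^2)]J^{-1}+B',\qquad S=\psi K\psi .
$$

Here $\Pi$ projects orthogonally to $\psi$, and $K$ is the derivative of $\mathcal V$ at $\psi^2$. If $\sigma=1+I_0\psi^2$ and $\varphi$ is the corresponding potential, then

$$
Kg=\partial_x(\nabla\cdot\sigma\nabla)^{-1}\nabla\cdot[g(\mathbf e_x-I_0\nabla\varphi)] .
$$

The operator $K$ need not be symmetric. It is, however, a pseudodifferential operator of order zero whose principal symbol,

$$
\frac{k_x\,\mathbf k\cdot(\mathbf e_x-I_0\nabla\varphi)}{\sigma|\mathbf k|^2},
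$$

is real. Since $1-\Pi$ is smoothing, $B$ also has order zero and a real principal symbol. Consequently $D=B-B^\dagger$ has order $-1$.

Use the basis $\exp[i(mx/N+\sqrt\alpha\,ny/M)]$, with indices $j=(m,n)$ and $l=(m',n')$ in $\mathbb Z^2$. The orders just found imply, uniformly for $I_0\le I_*$,

$$
|D_{jl}|\le\frac{C}{(1+|l|)(1+|j-l|)^6},\qquad |B'_{jl}|\le\frac{C}{(1+|j-l|)^6}. \tag{12}
$$

The eigenvalues of $\Lambda$ are $\omega_j=m^2/N^2-1+\alpha(n^2/M^2-1)$. We now examine the two kinds of resonance.

First consider differences of eigenvalues. As $\alpha$ is irrational, each eigenspace of $\Lambda$ is spanned by at most four products of sines and cosines, all of different parity in $(x,y)$. The operator $D$ preserves parity and is real and antisymmetric. Its block in each eigenspace is therefore zero, so $D_{jl}=0$ whenever $\omega_j=\omega_l$. If $\omega_j\neq\omega_l$, apply (8) to

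$$
N^2M^2(\omega_j-\omega_l)=M^2(m^2-m'^2)+\alpha N^2(n^2-n'^2).
$$

When $n^2=n'^2$ this is a nonzero integer. Otherwise $|n^2-n'^2|\le|j-l|(2|l|+|j-l|)$. In both cases

$$
|\omega_j-\omega_l|\ge\frac{c}{(1+|l|)\,|j-l|^2}. \tag{13}
$$

Next consider sums. Since $\omega_j\to+\infty$, the nonzero values of $|\omega_j+\omega_l|$ are bounded away from zero. If $\omega_j+\omega_l=0$, irrationality forces $m^2+m'^2=2N^2$ and $n^2+n'^2=2M^2$. The operator $S$ commutes with translations by one cell, so $S_{jl}\ne0$ requires $m-m'\in2N\mathbb Z$ and $n-n'\in2M\mathbb Z$. Together with $(m-m')^2+(m+m')^2=4N^2$, this gives $|m|=|m'|=N$. Likewise $|n|=|n'|=M$. As $\Pi$ and $J$ commute with $\Lambda$, the only resonant block of $B'$ lies in $\ker\Lambda$.

Define

$$
G_{jl}=\frac{D_{jl}}{\omega_j-\omega_l},\qquad F_{jl}=\frac{2B'_{jl}}{\omega_j+\omega_l},
$$

with zero entries where the denominators vanish. The factors $1+|l|$ in (12) and (13) cancel, so both matrices are $O((1+|j-l|)^{-4})$. By Schur's test, $G$, $F$ and their commutators with $\nabla$ are bounded. Set

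$$
\mathcal E=\|r\|^2+\epsilon(r,Gr)+\epsilon\,\mathrm{Re}(r,F\bar r).
$$

The terms $B$ and $B'$ in (11) contribute $-i\epsilon(r,Dr)+2\epsilon\,\mathrm{Im}(r,B'\bar r)$ to the derivative of $\|r\|^2$. Through $\Lambda$, the two corrections contribute

$$
i\epsilon(r,[\Lambda,G]r)-\epsilon\,\mathrm{Im}\big(r,(\Lambda F+F\Lambda)\bar r\big).
$$

These contributions cancel except on $\ker\Lambda$. The computation is valid for $r\in L^2$, because $\Lambda$ and $\nabla$ enter only through these bounded combinations and the commutators above. Thus

$$
\dot{\mathcal E}=-2\epsilon\sum_\gamma B'_\gamma\,\mathrm{Im}\,r_\gamma^2+2(2+\alpha)\,\dot\xi\cdot\mathrm{Re}(\nabla\psi,r)+O\big(\epsilon(\epsilon+\|r\|)\|r\|^2\big). \tag{14}
$$

Here $\gamma$ runs over $\psi$, $\partial_x\psi$, $\partial_y\psi/\sqrt\alpha$ and $\chi=2\cos x\cos\sqrt\alpha\,y$. We write $r_\gamma=(\gamma,r)$, $B'_\gamma=(\gamma,B'\gamma)$ and $B_\gamma=(\gamma,B\gamma)$.

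Now $B'_\psi=0$, and (10) gives $\mathrm{Re}(\nabla\psi,r)=O(\epsilon\|r\|)$. So every explicit term in (14) can be absorbed in the remainder, except the one with $\gamma=\chi$. In the finite crystal that term vanishes by parity.

In the periodic window one more correction is needed. At $I_0=0$, both $\mathcal V$ and $K$ are the Fourier multiplier $k_x^2/|\mathbf k|^2$, with value zero at $\mathbf k=0$. Putting $\mu=1/(1+\alpha)$, we find

$$
\mathcal V(\psi^2)=-\cos2x+\mu\cos2x\cos2\sqrt\alpha\,y,\qquad \nu_0=\tfrac12+\tfrac\mu4 . \tag{15}
$$

It follows that $B_\chi=1-\mu/4$ and $B'_\chi=-\mu/4$. By continuity, $\kappa=B'_\chi/B_\chi$ satisfies $|\kappa|\le1/2$ for $I_0\le I_*(\alpha)$. Let $r_\perp$ be the part of $r$ orthogonal to $\ker\Lambda$, and add to $\mathcal E$ the quantity

$$
\kappa\,\mathrm{Re}\,r_\chi^2-2\epsilon\kappa\,\mathrm{Re}\Big[r_\chi\big(\chi,\;B\Lambda^{-1}r_\perp-B'\Lambda^{-1}\bar r_\perp\big)\Big].
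$$

Up to the remainder in (14), the derivative of the first term is

$$
2\epsilon B'_\chi\,\mathrm{Im}\,r_\chi^2+2\epsilon\kappa\,\mathrm{Im}\big[r_\chi(\chi,Br_\perp+B'\bar r_\perp)\big].
$$

Its first part cancels what was left in (14). Its second part is cancelled by the derivative of the second added term.

In both settings we now have, for small $\epsilon$,

$$
\tfrac14\|r\|^2\le\mathcal E\le2\|r\|^2,\qquad |\dot{\mathcal E}|\le C\epsilon\big(\epsilon+\sqrt{\mathcal E}\big)\mathcal E .
$$

Since $\mathcal E(0)\le C\eta^2$, the functional cannot double before $\epsilon|t|=c/(\epsilon+\eta)$. This is (9). ∎

Small pixel power alone does not give this stability. Neither the condition on the cell nor the fixed array size can be dropped.

**Theorem 4.** *Let $\epsilon$ and $I_0$ be small.* (i) *If $\alpha=1$ and $N,M$ are multiples of 5, the chessboard lattice is linearly unstable in both settings, with growth rate $[\sqrt{15}/8+O(\epsilon+I_0)]I_0$ per unit $z$.* (ii) *For every $\alpha$, the unbounded lattice has a Bloch mode with growth rate $[1/2+O(\epsilon+I_0)]I_0$.*

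*Proof.* The real and imaginary parts $f,g$ of a linear perturbation satisfy

$$
\dot f=Hg,\qquad \dot g=-[H-2\epsilon S+O(\epsilon^2)]f .
$$

After complexification, this system preserves each Bloch sector with wave vectors $\mathbf k+(2\mathbb Z\times2\sqrt\alpha\,\mathbb Z)$. Choose $\mathbf k$ on the circle $|\mathbf k|^2=1+\alpha$ so that no other vector of its sector lies on that circle. This excludes only finitely many points.

At $\epsilon=0$ the sector has an isolated semisimple double eigenvalue at zero. First-order perturbation theory [11] splits it into $\pm\epsilon\sqrt{-h_-h_+}+O(\epsilon^2)$, provided $h_-h_+\neq0$. Because $\langle\mathcal V\rangle=0$,

$$
h_-=\nu_0,\qquad h_+=\nu_0-2S_{\mathbf{kk}} .
$$

Up to $O(I_0)$, the diagonal element $S_{\mathbf{kk}}$ is the average of $p_x^2/|\mathbf p|^2$ over the four vectors $\mathbf p=\mathbf k+(\pm1,\pm\sqrt\alpha)$. These form two orthogonal pairs, since the sum and difference of vectors of equal length are orthogonal. The two values in each pair add up to 1, so $S_{\mathbf{kk}}=1/2+O(I_0)$.

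For $\alpha=1$ the vector $\mathbf k=(1/5,7/5)$ is admissible. To leading order, (15) gives $h_-=5/8$ and $h_+=-3/8$. The odd combination of the four mirror images of this mode fits the $5\times5$ crystal, which proves (i).

For general $\alpha$, move an admissible $\mathbf k$ off the circle so that $|\mathbf k|^2-1-\alpha=\epsilon(1/2-\nu_0)$. This shifts both $h_\pm$ by $1/2-\nu_0$. To leading order $h_-=1/2$ and $h_+=-1/2$, which proves (ii). ∎

The same orthogonality yields a non-deforming version of the honeycomb, the third geometry of Ref. [1], at small $\epsilon$ and $I_0$. Take three vectors $\mathbf k_j$ at 120° to one another, making angles $\theta_j$ with the bias field, and scale lengths in (7) so that $|\mathbf k_j|=1$. Consider real functions that are odd under $\mathbf x\to-\mathbf x$ and have the corresponding hexagonal periodicity. On these, the kernel of $\nabla^2+1$ consists of the sums $u=\sum_jc_j\sin(\mathbf k_j\cdot\mathbf x)$.

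In the stationary equation $(-\nabla^2-1)u=\epsilon(\mathcal V-\nu)u$, the implicit function theorem determines the component orthogonal to this kernel, and it is $O(\epsilon)$. At $\epsilon=I_0=0$,

$$
\langle u^2\mathcal V(u^2)\rangle=\tfrac18\sum_jc_j^4\cos^2\theta_j+\tfrac12\sum_{i<j}c_i^2c_j^2 .
$$

For nonzero $c_j$, the remaining three equations and the normalization therefore reduce to

$$
(2-\cos^2\theta_j)\,c_j^2=4(1-\nu),\qquad \sum_jc_j^2=2 .
$$

This is a nonsingular linear system for $c_j^2$ and $\nu$, with all $c_j^2>0$. Its solution therefore continues to an exact stationary lattice at small $\epsilon$ and $I_0$. The leading-order weights $c_j^2\propto(2-\cos^2\theta_j)^{-1}$ compensate the anisotropy at any orientation.

In summary, the anisotropic PR model supports rectangular and hexagonal lattices that never deform, at every spacing and intensity. It also supports stationary row-alternating and honeycomb lattices in the ranges stated. With an incommensurate cell, a chessboard array resists arbitrary small perturbations over at least $c/(\epsilon+\eta)$ nonlinear lengths. A weakly saturated $5\times5$ square array, by contrast, amplifies noise by a factor $e$ about every two nonlinear lengths, however densely it is packed.

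The stability theorem requires small pixel power, where $\beta<0$. Its constants depend on the array size and have not been evaluated, so it is not a prediction for the parameters of Ref. [1]. Stability of the self-trapped branch and of the other three patterns remains open.

&nbsp;

[1] M. Petrović, D. Träger, A. Strinić, M. Belić, J. Schröder, and C. Denz, Phys. Rev. E **68**, 055601(R) (2003).

[2] Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Phys. Rev. E **68**, 015603 (2003).

[3] A. S. Desyatnikov *et al.*, Opt. Lett. **30**, 869 (2005).

[4] A. S. Desyatnikov *et al.*, Opt. Express **14**, 2851 (2006).

[5] A. A. Zozulya and D. Z. Anderson, Phys. Rev. A **51**, 1520 (1995).

[6] B. Bidégaray-Fesquet and J.-C. Saut, Math. Models Methods Appl. Sci. **17**, 1883 (2007).

[7] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

[8] E. Faou, L. Gauckler, and C. Lubich, Commun. Partial Differ. Equ. **38**, 1123 (2013).

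[9] G. Staffilani and B. Wilson, SIAM J. Math. Anal. **52**, 1318 (2020).

[10] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934); P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966).
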